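\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}
\usepackage{enumitem}
\usepackage{microtype}

\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
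\newcommand{\hg}{\widehat g}
\newcommand{\hM}{\widehat M}
\newcommand{\pa}{\partial}

\title[Conformal gauge fields on Einstein manifolds]
{The Spin Bound for Conformal Gauge Fields on Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a conformal gauge field of spin $s$ on an Einstein manifold
of dimension $n\geq4$. Its wave operator is known to have a gauge-invariant
extension to first order in the curvature when $n=4$ and $\varphi$ is a
symmetric tensor. We determine when there is an exactly gauge-invariant
linear equation for $\varphi$ on all Einstein manifolds with a given Einstein
constant $\Lambda$. For $s>2$ there is none: every natural gauge-invariant
operator, of any order, vanishes identically on the space form. We assume
neither conformal invariance nor a Lagrangian, and we allow negative powers
of $\Lambda$. For $s\leq2$ such equations exist. The result covers symmetric
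tensors in all dimensions and all spinor types in dimension four. The proof
shows that fields which satisfy no wave equation arise as limits of pure
gauge fields on superposed gravitational waves.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq4$, fix a signature, and let $\Lambda\in\RR$. An \emph{Einstein
metric} will mean a metric $g$ of this dimension and signature with
$\Ric(g)=\Lambda g$. The \emph{space form} is the Einstein metric of
constant curvature. All questions below are local, and all bundles are
complexified.

We consider the following conformal gauge fields. If $n\geq5$, let $s\geq1$
be an integer and put
\[
 V_0=\Sym_0^{s-1}T,\qquad V_1=\Sym_0^{s}T,
\]
where the subscript denotes trace-free tensors. If $n=4$, write
$T=\bS\otimes\bS'$ and $\bS(k,l)=\Sym^k\bS\otimes\Sym^l\bS'$. For integers
$k,l\geq0$, the field of \emph{type} $(k,l)$ has
\[
 V_0=\bS(k,l),\qquad V_1=\bS(k+1,l+1),\qquad s=1+\tfrac12(k+l).
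\]
Symmetric tensors are the case $k=l$. In both cases the fields are the
sections of $V_1$, the number $s$ is their \emph{spin}, and the gauge
transformations are $\varphi\mapsto\varphi+K_g\xi$. Here
\[
 K_g\colon\Gamma(V_0)\longrightarrow\Gamma(V_1)
\]
is the covariant derivative followed by the projection $T^*\otimes V_0\to V_1$.
It is the conformal Killing operator, or twistor operator.

A \emph{natural operator} on $V_1$ is a finite sum of expressions
\begin{equation}\label{eq:natural}
 \varphi\longmapsto
 c\bigl(\nabla^{i_1}\Rm\otimes\cdots\otimes\nabla^{i_m}\Rm
        \otimes\nabla^j\varphi\bigr),\qquad m\geq0,
\end{equation}
where the $c$ are $\Spin(n,\CC)$-equivariant linear maps to a fixed
finite-dimensional representation. The summands may involve different
numbers of derivatives. Since $\Lambda$ is fixed, the maps $c$ may depend on
it in any way. We call a natural operator $M$ \emph{gauge invariant} if
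\begin{equation}\label{eq:gauge}
 M_gK_g=0\qquad\text{for every Einstein metric }g.
\end{equation}

On flat four-dimensional space, the Fradkin--Tseytlin wave operator of order
$2s$ annihilates the image of $K$ \cite{FT85}. It extends to conformally
flat backgrounds for every type $(k,l)$ \cite{KP19}. The problem of extending
it to Einstein backgrounds arises in the computation of conformal anomalies,
where a product of second-order operators was proposed \cite{Tse13}. Nutma
and Taronna showed that such a product is not gauge invariant for $s>2$.
They expected a nonfactorized operator to exist for every spin, and they
constructed it for $s=3$ to first order in the curvature
\cite[Sections~3--4]{NT14}. Grigoriev and Tseytlin gave an argument for
first-order invariance for every integer spin \cite[Section~4.3]{GT17}.

The closest earlier result at second order is due to Beccaria and Tseytlin.
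They found that the sixth-order spin-three operator in the action induced by
a conformal scalar in dimension four is not gauge invariant on its own, even
on Einstein backgrounds \cite[Section~4.2]{BT17}. This does not exclude other
operators. For massless fields, for example, the obstruction of Aragone and
Deser \cite{AD79} is removed to first order by higher-derivative terms with
negative powers of $\Lambda$ \cite{FV87}. Nor is the Einstein problem decided
by its analogue for the larger class of Bach-flat metrics. The action for the
field of type $(2,0)$ needs an additional field on that class
\cite[Section~3]{KPR20}, whereas this field has a gauge-invariant wave
operator on Einstein manifolds.

\begin{theorem}\label{thm:main}
Let $n\geq4$, the signature, $\Lambda$, and the field $(V_0,V_1)$ of spin
$s$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s>2$, every gauge-invariant natural operator on $V_1$ vanishes
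      identically on the space form.
\item If $s\leq2$, there is a gauge-invariant natural operator on $V_1$
      that does not vanish on the space form. It can be chosen independently
      of $\Lambda$ and, if $n=4$, so that its value on flat space is the
      Fradkin--Tseytlin operator.
\end{enumerate}
\end{theorem}

The theorem concerns one field with the gauge transformation $K_g$. We make
no assertion about coupled systems or about gauge transformations modified
by curvature terms.

The mechanism behind (i) is easiest to see for $n=4$, $s=3$, and $\Lambda=0$.
The metric
\[
 g_\varepsilon=2\bigl(du\,dv-dz\,dw+\varepsilon(A(u)+B(v))\,dz^2\bigr)
\]
is Ricci flat for all functions $A$ and $B$. With symmetric tensors written
as polynomials in the momenta, one finds
\begin{equation}\label{eq:intro-example}
 K_{g_\varepsilon}\bigl(p_up_z-\varepsilon A\,p_up_w\bigr)
 =-\varepsilon^2A'(2A+B)\,p_w^3.
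\end{equation}
The field $A'(2A+B)p_w^3$ is thus pure gauge for every $\varepsilon\neq0$.
A gauge-invariant operator must still annihilate it at $\varepsilon=0$.
The products $A'(u)B(v)$ carry non-null momenta, and a symbol argument then
forces the flat operator to be zero. In general we use linear relations
among several deformations of one curved background in place of
\eqref{eq:intro-example}. A lemma on jets of Einstein metrics lets us work
with complex formal metrics, so that the signature plays no role.

\section{Background from conformal and Einstein geometry}

\subsection{The gauge operator and the null geodesic flow}\label{sec:flow}

Put $\cH(p)=\frac12g^{-1}(p,p)$. Sections of $\Sym_0^jT$ are the functions on
the cotangent bundle that are homogeneous polynomials of degree $j$ in $p$,
taken modulo $\cH$. In these terms $K_g$ is the Hamiltonian derivation
\begin{equation}\label{eq:hamilton}
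 K_g\xi=\sum_\mu\left(
 \frac{\pa\cH}{\pa p_\mu}\frac{\pa\xi}{\pa q^\mu}
 -\frac{\pa\cH}{\pa q^\mu}\frac{\pa\xi}{\pa p_\mu}\right)\pmod{\cH}.
\end{equation}

For $n=4$, choose unimodular frames $x_0,x_1$ of $\bS$ and $y_0,y_1$ of
$\bS'$, and put $e_{ij}=x_i\otimes y_j$. Sections of $\bS(k,l)$ are
polynomials of bidegree $(k,l)$ in the $x_i$ and $y_j$. A point of
$\bS^*\oplus\bS'^*$ determines a null covector $p$ with $p(e_{ij})=x_iy_j$,
and $K_g\xi=\nabla_{p^\sharp}\xi$. Thus $K_g$ is a derivation of the algebra
$\bigoplus_{k,l}\Gamma(\bS(k,l))$, and it agrees with \eqref{eq:hamilton}
for $k=l$. In every dimension, the symbol of $K_g$ at a covector $\zeta$ is
multiplication by $g^{-1}(\zeta,p)$.

The operator $K$ is conformally covariant \cite{Feg76}. If $g=r^{-2}\hg$ and
the bundles of the two metrics are identified by rescaling frames, then
\begin{equation}\label{eq:covariance}
 K_g=r^{2-s}\circ K_{\hg}\circ r^{s-1}.
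\end{equation}

\subsection{Formal Einstein metrics}

Let $R$ be a commutative $\CC$-algebra. A \emph{formal metric over $R$} is a
metric with coefficients in $R[[q^1,\dots,q^n]]$, together with a frame in
which it equals a fixed nondegenerate complex form. The frame trivializes
all tensor and spinor bundles. Hence $K_g$ and the expressions
\eqref{eq:natural} make sense for formal metrics. Such a metric is
\emph{Einstein} if $\Ric(g)=\Lambda g$.

\begin{lemma}\label{lem:formal}
If $M$ is gauge invariant, then $M_gK_g=0$ for every formal Einstein metric
$g$ over every commutative $\CC$-algebra $R$.
\end{lemma}

\begin{proof}
Each $\nabla^jM$ is again natural and gauge invariant. It therefore suffices
to prove the identity at the origin. Let $\eta$ be the real flat metric of
the chosen signature. In formal normal coordinates we have
$g=\eta+\sum_{d\geq2}g_d$ with $g_d\in\cG_d\otimes_\RR R$. Here $\cG_d$ is
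the space of real symmetric tensors $h$ whose entries are homogeneous
polynomials of degree $d$ and which satisfy $h_{ij}q^j=0$. The part of
degree $d-2$ of $\Ric(g)-\Lambda g$ is
\[
 \rho(g_d)+E_d(g_2,\dots,g_{d-1}),
\]
where $\rho$ is the linearized Ricci operator of $\eta$ and $E_d$ is a real
polynomial map. Write $\bar h=h-\frac12(\tr h)\eta$. If the parts of lower
degree vanish, the contracted Bianchi identity shows that $\bar E_d$ is
divergence free.

We claim that every homogeneous symmetric tensor $E$ of degree $d-2$ with
$\bar E$ divergence free lies in $\rho(\cG_d)$. Choose a homogeneous $h$
with $\Box\bar h=-2\bar E$. The divergence of $\bar h$ is harmonic. The
divergence maps harmonic polynomial symmetric tensors onto harmonic
polynomial vector fields, because its transpose
$X\mapsto p\odot X$ is injective over the integral domain
$\RR[p]/(\eta^{-1}(p,p))$. We may thus assume that $\bar h$ is divergence
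free, and then $\rho(h)=-\frac12\Box h=E$. Adding $\pa_iX_j+\pa_jX_i$, with
$X$ homogeneous of degree $d+1$, does not change $\rho(h)$. It changes
$h_{ij}q^j$ by $\pa_i(q^jX_j)+d\,X_i$. Contraction with $q^i$ shows that
this expression is an injective, hence bijective, function of $X$. We can
therefore arrange that $h\in\cG_d$, which proves the claim.

Choose a real linear map $\pi_d$ to $\cG_d$ with $\rho\pi_d=1$ on
$\rho(\cG_d)$. By the claim, the formal Einstein metrics over $R$ in normal
coordinates are exactly those given recursively by
\[
 g_d=-\pi_dE_d(g_2,\dots,g_{d-1})+f_d,
 \qquad f_d\in(\cG_d\cap\ker\rho)\otimes_\RR R,
\]
with the $f_d$ arbitrary. In the radially parallel frame, the coefficients
of $M_gK_g$ at the origin are polynomials in finitely many $f_d$. These
polynomials do not depend on $R$.

The same recursion shows that the Einstein equation is formally integrable,
as proved in \cite{Gas82}. Every finite jet of a formal solution of a
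formally integrable analytic equation is the jet of an analytic solution
\cite[Theorem~9.1]{Gol67}. By \eqref{eq:gauge}, our polynomials vanish
whenever the $f_d$ are real. Hence they vanish identically.
\end{proof}

\subsection{Metrics depending on two null coordinates}

For the rest of the paper, fix $\kappa\in\CC$ and $r$ with
\begin{equation}\label{eq:kappa}
 \Lambda=-2(n-1)\kappa^2,\qquad r=1+\kappa(u+v).
\end{equation}
Call a formal metric $\hg$ \emph{admissible} if $r^{-2}\hg$ is Einstein.

\begin{lemma}\label{lem:block}
Let $\hg=2\,du\,dv+\gamma_{ij}(u,v)\,dq^idq^j$, where $\gamma$ is a symmetric
matrix of size $n-2$ with constant determinant. Put
$I_\alpha=\gamma^{-1}\pa_\alpha\gamma$ for $\alpha\in\{u,v\}$. Suppose that
$\tr(I_\alpha I_\beta)=0$ for all $\alpha,\beta$ and that
\begin{equation}\label{eq:chiral}
 \pa_u(r^{2-n}I_v)+\pa_v(r^{2-n}I_u)=0.
\end{equation}
Then $\hg$ is admissible.
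\end{lemma}

\begin{proof}
Since $\det\gamma$ is constant, the only possibly nonzero blocks of the
Ricci tensor of $\hg$ and of the Hessian of $r$ are
\[
 \Ric_{\alpha\beta}=-\tfrac14\tr(I_\alpha I_\beta),\qquad
 (\Ric^i{}_j)=-\tfrac12(\pa_uI_v+\pa_vI_u),\qquad
 ((\Hess r)^i{}_j)=\tfrac12\kappa(I_u+I_v).
\]
Moreover, $\tr\Hess r=0$ and $|dr|^2=2\kappa^2$. Substitute these into the
conformal transformation law
\[
 \Ric(r^{-2}\hg)=\Ric(\hg)+(n-2)r^{-1}\Hess r
 +\bigl(r^{-1}\tr\Hess r-(n-1)r^{-2}|dr|^2\bigr)\hg.
\]
The first two terms cancel by the hypotheses, and the last is
$\Lambda r^{-2}\hg$.
\end{proof}

The scalar form of \eqref{eq:chiral} is the wave equation
\begin{equation}\label{eq:wave}
 2rf_{uv}=(n-2)\kappa(f_u+f_v).
\end{equation}

\section{Deformation and symbol preliminaries}

Fix a gauge-invariant natural operator $M$. For an admissible metric $\hg$,
put $\hM_{\hg}=M_{r^{-2}\hg}\circ r^{2-s}$. Lemma~\ref{lem:formal} and
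\eqref{eq:covariance} give
\begin{equation}\label{eq:hat-gauge}
 \hM_{\hg}K_{\hg}=0.
\end{equation}
Our base point is the flat metric
\[
 \hg_0=2(du\,dv-dz\,dw)+dq_1^2+\dots+dq_{n-4}^2.
\]
It is admissible by Lemma~\ref{lem:block}, so $r^{-2}\hg_0$ has constant
curvature. Write $\hM_0$ and $K_0$ for the operators of $\hg_0$.

\subsection{Variation of the gauge identity}

We shall work over the rings
\[
 R_1=\CC[t]/(t^2),\qquad R_2=\CC[t,\sigma]/(t^2,\sigma^2).
\]
Let $\hg_t$ be an admissible metric over $R_1$ that reduces to $\hg_0$
modulo $t$, with operators $\hM_t$ and $K_t$. A \emph{deformation} of
$\hg_t$ is an admissible metric over $R_2$ that reduces, with its frame, to
$\hg_t$ modulo $\sigma$. Put $\cZ=\ker\hM_t$.

\begin{lemma}\label{lem:limit}
The space $\cZ$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It contains the image of $K_t$.
\item If $\hg$ is a deformation of $\hg_t$ and $K_t\xi=0$, then
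      $K_{\hg}\xi=\sigma\psi$ with $\psi\in\cZ$.
\item If $t\varphi\in\cZ$, with $\varphi$ independent of $t$, then
      $\hM_0\varphi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \eqref{eq:hat-gauge}. In (ii), $K_{\hg}\xi$ vanishes modulo
$\sigma$, so it equals $\sigma\psi$ for a unique $\psi$ over $R_1$. Then
\eqref{eq:hat-gauge} gives $0=\hM_{\hg}(\sigma\psi)=\sigma\hM_t\psi$. For
(iii), note that $\hM_t(t\varphi)=t\hM_0\varphi$.
\end{proof}

The space $\cZ$ depends only on $\hg_t$ and $M$. We may therefore add
elements of $\cZ$ that come from different deformations.

\subsection{The symbol at a non-null covector}

Define a constant section $\epsilon$ of $V_1$ for $\hg_0$ as follows. For
$n\geq5$, put $\epsilon=p_w^s$. For $n=4$, use the frame
$(e_{00},e_{10},e_{01},e_{11})=(\pa_w,\pa_u,\pa_v,\pa_z)$ and put
$\epsilon=x_0^{k+1}y_0^{l+1}$. Set
\[
 \cF=\{F\in\CC[[u,v]]:\hM_0(F\epsilon)=0\}.
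\]
A \emph{scalar operator} will mean a linear differential operator in $u,v$
with coefficients in $\CC[[u,v]]$.

\begin{lemma}\label{lem:symbol}
If $M$ does not vanish on the space form, then some nonzero scalar operator
annihilates $\cF$.
\end{lemma}

\begin{proof}
In constant curvature, $\Rm$ is a parallel invariant tensor determined by
$\Lambda$. The Ricci identity then reduces $M$ to a sum
$\sum_{j\leq m}c_j(\nabla^{(j)}\varphi)$, where $\nabla^{(j)}$ is the
symmetrized derivative and the $c_j$ are equivariant. The same $c_j$ occur
for the real space form and for $r^{-2}\hg_0$. By hypothesis we may assume
$c_m\neq0$. At the origin, the principal symbol of $\hM_0$ is
$\mu(\zeta)=c_m(\zeta^m\otimes\,\cdot\,)$.

The non-null covectors form a single dense orbit of
$\CC^\times\times\Spin(n,\CC)$. Hence $\mu(\zeta)\neq0$ for every non-null
$\zeta$. By \eqref{eq:hat-gauge}, $\mu(\zeta)$ factors through
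$V_1/\zeta V_0$. This quotient is irreducible under the stabilizer
$\Spin(n-1,\CC)$ of $\zeta$. Indeed, for $n\geq5$ it is
$\Sym_0^s\CC^{n-1}$. For $n=4$ it consists of the restrictions of forms of
bidegree $(k+1,l+1)$ to the smooth curve $\{\zeta=0\}$ in
$\mathbb P^1\times\mathbb P^1$, so it is $\Sym^{k+l+2}\CC^2$. It follows that
\[
 \ker\mu(\zeta)=\zeta V_0\qquad\text{for every non-null }\zeta.
\]

Take $\zeta=du+dv$, which acts as multiplication by $p_u+p_v$. This function
vanishes at the null covector $dw$, while $\epsilon$ does not. Thus
$\mu(\zeta)\epsilon\neq0$. Restrict $\hM_0(F\epsilon)$ to the $(u,v)$-plane
and take a component in which $\mu(\zeta)\epsilon$ is nonzero. As a function
of $F$, this is a nonzero scalar operator, and it annihilates $\cF$.
\end{proof}

\section{Limits of pure gauge fields in dimension four}\label{sec:four}

In this section $n=4$ and the field has type $(k,l)$.

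\subsection{The gauge operator of a Walker metric}

For $H=H(u,v,w)$ and $W=W(u,v)$, consider the metric
\begin{equation}\label{eq:walker}
 \hg(H,W)=2\bigl(du\,dv-dz\,dw+H\,dz^2-2W\,dv\,dz\bigr),
\end{equation}
which is in the canonical form of \cite{Wal50}. We use the null frame
\[
 e_{00}=\pa_w,\qquad e_{10}=\pa_u,\qquad e_{01}=\pa_v-W\pa_w,\qquad
 e_{11}=\pa_z+H\pa_w+W\pa_u.
\]
The Hamiltonian is
\[
 \cH=p(e_{10})p(e_{01})-p(e_{00})p(e_{11})
    =p_up_v-p_zp_w-Hp_w^2-2Wp_up_w.
\]
Put $x=x_1/x_0$ and $y=y_1/y_0$. After division by $x_0^ky_0^l$, sections of
$V_0$ become polynomials of degree at most $k$ in $x$ and at most $l$ in
$y$. Sections of $V_1$ are divided by $x_0^{k+1}y_0^{l+1}$, so that
$\epsilon$ becomes the polynomial $1$.

\begin{lemma}\label{lem:walker}
In this notation, the gauge operator of \eqref{eq:walker} is
\begin{equation}\label{eq:walker-K}
\begin{split}
 K={}&(y-W)\pa_u+x\pa_v-\pa_z-(xy+H+Wx)\pa_w
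      +\bigl(H_u+(2W_u-H_w)x\bigr)\pa_x\\
    &+\bigl(H_v+W_vx-(H_w+W_u)y+W(W_u-H_w)\bigr)\pa_y
      +\tfrac k2(H_w-W_u)+\tfrac l2(H_w+W_u).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
On the null cone we have
\[
 p_w=x_0y_0,\qquad p_u=xp_w,\qquad p_v=(y+W)p_w,\qquad
 p_z=(xy-H-Wx)p_w.
\]
Formula \eqref{eq:hamilton} gives the coefficients of
$\pa_u,\pa_v,\pa_z,\pa_w$. It also gives
\[
 Kp_w=H_wp_w^2,\qquad Kp_u=(H_u+2W_ux)p_w^2,\qquad
 Kp_v=(H_v+2W_vx)p_w^2.
\]
The coefficients of $\pa_x$ and $\pa_y$ follow from $x=p_u/p_w$ and
$y=p_v/p_w-W$.

It remains to differentiate $x_0^ky_0^l$. The Christoffel symbols satisfy
$\Gamma^v_{\mu\nu}=-\frac12\pa_u\hg_{\mu\nu}$ and
$\Gamma^z_{\mu\nu}=\frac12\pa_w\hg_{\mu\nu}$. Hence
\[
 \nabla(dv\wedge dz)=-(H_w+W_u)\,dz\otimes(dv\wedge dz).
\]
Up to sign, $dv\wedge dz$ is metrically dual to
$e_{00}\wedge e_{10}=(x_0\wedge x_1)\otimes y_0^2$, and $x_0\wedge x_1$ is
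parallel. Since $Kz=-p_w$, we obtain $Ky_0=\frac12(H_w+W_u)p_wy_0$. The
formula for $Kp_w$ then gives $Kx_0=\frac12(H_w-W_u)p_wx_0$. These two
identities account for the last two terms of \eqref{eq:walker-K}.
\end{proof}

\subsection{The background and its deformations}

For $A\in\CC[[u]]$, put
\[
 J[A]=rA'-2\kappa A.
\]
With $J=J[A]$, one has
\begin{equation}\label{eq:J}
 J_u=rA''-\kappa A',\qquad J_v=\kappa A',\qquad J_u-J_v=J[A'].
\end{equation}
For $B\in\CC[[v]]$, put
\[
 P=rB'-3\kappa B,\qquad G=rB''-2\kappa B',\qquad\beta=\kappa B'.
\]
Then
\begin{equation}\label{eq:G}
 P_v=G,\qquad P_u=\beta,\qquad G_u=\beta'.
\end{equation}
Both $J[A]$ and $G$ satisfy \eqref{eq:wave} with $n=4$. Our background is
$\hg_t=\hg(tG,0)$. For $\kappa\neq0$, the Einstein metric $r^{-2}\hg_t$ is a
wave of Siklos type \cite{Sik85}.

\begin{lemma}\label{lem:deformations}
The metric $\hg_t$ is admissible. For every $A\in\CC[[u]]$, the metrics
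\begin{align}
 &\hg\bigl(tG+\sigma J[A],\ 0\bigr),\label{eq:def-one}\\
 &\hg\bigl(tG-\sigma wJ[A'],\ \sigma(J[A]+\kappa A)\bigr)\label{eq:def-two}
\end{align}
are deformations of $\hg_t$.
\end{lemma}

\begin{proof}
For $\hg(H,0)$ with $H=H(u,v)$, the matrices $I_\alpha$ of
Lemma~\ref{lem:block} are $\pa_\alpha H$ times a fixed nilpotent matrix. This
metric is therefore admissible when $H$ satisfies \eqref{eq:wave}. This
proves the assertions about $\hg_t$ and \eqref{eq:def-one}.

For \eqref{eq:def-two}, put $g=r^{-2}\hg$. We must show that the
coefficients of $\sigma$ and $\sigma t$ in $\Ric(g)-\Lambda g$ vanish. We
describe linearized Einstein perturbations of $r^{-2}\hg_0$ by the
corresponding variations of $\cH$. One of them is $-Jp_w^2$, where $J=J[A]$.
The vector field
\[
 (v-u)\pa_z+w(\pa_u-\pa_v)
\]
preserves $\hg_0$ and $r$. Differentiating $-Jp_w^2$ along it gives, up to
sign, the linearized Einstein perturbation
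\[
 w(J_u-J_v)p_w^2-2Jp_up_w+2Jp_vp_w.
\]
Put $U=rA-3\kappa\int A\,du$, so that $U_u=J$ and $U_v=\kappa A$. The vector
field $2U\pa_w$ preserves $r$. Its action on $r^{-2}\hg_0$ therefore gives the
linearized Einstein perturbation $2Jp_vp_w+2\kappa Ap_up_w$. The difference
of the two perturbations is
\[
 wJ[A']p_w^2-2(J+\kappa A)p_up_w.
\]
This is the coefficient of $\sigma$ in the Hamiltonian of
\eqref{eq:def-two}. Thus the coefficient of $\sigma$ in
$\Ric(g)-\Lambda g$ vanishes.

For the coefficient of $\sigma t$, use the isometries
$(z,w)\mapsto(\tau z,\tau^{-1}w)$ of $r^{-2}\hg_0$. They multiply the
coefficient of $t$ in \eqref{eq:def-two} by $\tau^2$, and the coefficient of
$\sigma$ by $\tau$. The coefficient of $\sigma t$ in $\Ric(g)-\Lambda g$ is
therefore a covariant two-tensor of weight $3$. Its components are power
series in $u,v,w$. Since $dz$ has weight $1$, while $w$ and $dw$ have weight
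$-1$, such a tensor has only weights at most $2$. Hence it is zero.
\end{proof}

\subsection{Killing spinors and their variations}

By \eqref{eq:walker-K} and \eqref{eq:G},
\begin{equation}\label{eq:Kt}
 K_t=K_0+t(-G\pa_w+\beta'\pa_x+G_v\pa_y),
 \qquad K_0=y\pa_u+x\pa_v-\pa_z-xy\pa_w.
\end{equation}
Put $S=vG-2P$ and $Q=v\beta-3\kappa B$. Then $S_v=vG_v-G$ and
$S_u=v\beta'-2\beta=Q'$. Define
\begin{align*}
 \xi_1&=x^2-2t\beta,\\
 \xi_2&=x^3-3t\beta x,\\
 \xi_3&=x^2(w+ux)-t\bigl(2\beta w+(3u\beta-P)x\bigr),\\
 \xi_4&=x^2y-t(Gx+\beta y),\\
 \xi_5&=x^2(w+vy)-t\bigl(2\beta(w+vy)+Sx-Qy\bigr).
\end{align*}
The polynomial $\xi_1$ is a section of $V_0$ when $k\geq2$. The polynomials
$\xi_2,\xi_3$ are sections when $k\geq3$, and $\xi_4,\xi_5$ are sections
when $k\geq2$ and $l\geq1$.

\begin{lemma}\label{lem:five}
Let $A\in\CC[[u]]$ and $J=J[A]$. Put
\begin{align*}
 \psi_1[A]&=-2J[A']_u\,wx+\bigl((6-k)J_u+(2+l)J_v\bigr)x^2
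            +2t\beta(kJ_u-lJ_v),\\
 \psi_2[A]&=3J_ux^2-3t\beta J_u,\\
 \psi_3[A]&=2J_u\,wx+(3uJ_u-J)x^2+t\bigl(2\beta J+(P-3u\beta)J_u\bigr),\\
 \psi_4[A]&=-J_vx^2-t\bigl(GJ_u+\beta J_v+2\beta'J\bigr),\\
 \psi_5[A]&=2J_u\,wx-(3J+vJ_v)x^2
            +t\bigl(2(\beta-v\beta')J-SJ_u+(Q-2v\beta)J_v\bigr).
\end{align*}
If $\xi_i$ is a section of $V_0$, then $\psi_i[A]\in\cZ$.
\end{lemma}

\begin{proof}
We first check that $K_t\xi_i=0$. The operator $K_0$ annihilates $x$, $y$,
$w+ux$, and $w+vy$, and hence the part of $\xi_i$ that is independent of
$t$. Applying $-G\pa_w+\beta'\pa_x+G_v\pa_y$ to these five parts gives
\begin{gather*}
 2\beta'x,\qquad 3\beta'x^2,\qquad 2\beta'wx+(3u\beta'-G)x^2,\\
 2\beta'xy+G_vx^2,\qquad 2\beta'x(w+vy)+(vG_v-G)x^2.
\end{gather*}
By \eqref{eq:G} and the formulas for $S_u$ and $S_v$, these are the images
under $K_0$ of the coefficients of $-t$ in $\xi_1,\dots,\xi_5$. Thus
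$K_t\xi_i=0$.

For the deformation \eqref{eq:def-two}, formula \eqref{eq:J} gives
$H_w=\sigma(J_v-J_u)$ and $W_u=\sigma(J_u+J_v)$. On functions of $v$ and $x$,
the coefficient of $\sigma$ in \eqref{eq:walker-K} is therefore
\[
 \bigl(-wJ[A']_u+(3J_u+J_v)x\bigr)\pa_x-kJ_u+lJ_v.
\]
It sends $\xi_1$ to $\psi_1[A]$.

For the deformation \eqref{eq:def-one}, the coefficient of $\sigma$ in
\eqref{eq:walker-K} is $N=-J\pa_w+J_u\pa_x+J_v\pa_y$. One has
$N\xi_2=\psi_2[A]$ and $N\xi_3=\psi_3[A]$. By \eqref{eq:Kt},
\begin{align*}
 K_t(2Jx)&=2J_uxy+2J_vx^2+2t\beta'J,\\
 K_t(2vJx)&=2vJ_uxy+2(J+vJ_v)x^2+2tv\beta'J.
\end{align*}
Hence $N\xi_4-K_t(2Jx)=\psi_4[A]$ and $N\xi_5-K_t(2vJx)=\psi_5[A]$. The
assertion now follows from Lemma~\ref{lem:limit}(i),(ii).
\end{proof}

\begin{proposition}\label{prop:four}
Suppose that $k\geq l$ and $k+l\geq3$. Then no nonzero scalar operator
annihilates $\cF$.
\end{proposition}

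\begin{proof}
We construct a nonzero scalar operator $D$ such that
\begin{equation}\label{eq:D}
 t\,D\bigl(A(u)B(v)\bigr)\in\cZ
\end{equation}
for all $A$ and $B$, where $\cZ$ is formed with the background defined by $B$.

Suppose first that $l=0$, so that $k\geq3$. Put
$A_1=uA'-\frac13(k+1)A$ and
\[
 \psi=\psi_1[A]+\psi_3[A']-\psi_2[A_1]\in\cZ.
\]
The terms in $wx$ cancel. By \eqref{eq:J}, the coefficient of $x^2$ in
$\psi_1[A]+\psi_3[A']$ is
\[
 3u(rA'''-\kappa A'')+(5-k)rA''+(k-2)\kappa A'=3(rA_1''-\kappa A_1'),
\]
which is also its coefficient in $\psi_2[A_1]$. Thus $\psi=tD(AB)$ for a
scalar operator $D$ with polynomial coefficients, independent of $A$ and
$B$. The derivative $A'''$ enters $D(AB)$ only through $J[A']_u$ and
$J[A_1]_u$. Its coefficient is
\[
 r(P-3u\beta)+3ru\beta=rP=r^2B'-3\kappa rB.
\]
Hence $D\neq0$.

Suppose next that $l\geq1$, so that $k\geq2$. Put
$A_2=(1+\kappa u)A'+(3+l)\kappa A$ and
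\[
 \psi=\kappa\Bigl(\psi_1[A]+\psi_5[A']+\tfrac13(k-2)\psi_2[A]\Bigr)
      +\psi_4[A_2].
\]
The term $\psi_2[A]$ occurs only if $k\geq3$, so $\psi\in\cZ$. Again the
terms in $wx$ cancel. With $J=J[A]$, the coefficient of $x^2$ inside the
large parentheses is
\[
 4J_u+(2+l)J_v-3J[A']-vJ[A']_v
 =(1+\kappa u)A''+(4+l)\kappa A'=A_2'.
\]
The coefficient of $x^2$ in $\psi_4[A_2]$ is $-\kappa A_2'$. Thus
$\psi=tD(AB)$ as before. The derivative $A'''$ enters $D(AB)$ only through
$J[A']_u$ and $J[A_2]_u$. Its coefficient is
\[
 -\kappa rS-r(1+\kappa u)G=-r(rG-2\kappa P).
\]
The coefficient of $A'''B''$ is therefore $-r^3$, and $D\neq0$.

This proves \eqref{eq:D} in both cases. By Lemma~\ref{lem:limit}(iii),
$D(u^iv^j)\in\cF$ for all $i,j\geq0$. If a scalar operator $L$ annihilates
$\cF$, then $LD$ annihilates every monomial, so $LD=0$. Principal symbols
multiply, and $\CC[[u,v]]$ is an integral domain. Hence $L=0$.
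\end{proof}

\section{Limits of pure gauge fields in higher dimensions}

In this section $n\geq5$. Write $q=q_1$ and
$\gamma_0=-2\,dz\,dw+\sum dq_i^2$, and let $\cH_0$ be the Hamiltonian of
$\hg_0$. For a solution $b\in\CC[[u,v]]$ of \eqref{eq:wave}, let $\hg_t$ be
the metric with Hamiltonian $\cH_0-tb\,p_w^2$. Put
\[
 h_1=p_qp_w,\qquad h_2=p_zp_w+p_q^2,\qquad h_3=p_zp_q.
\]

\begin{lemma}\label{lem:higher}
The metric $\hg_t$ is admissible. If $f\in\CC[[u,v]]$ solves \eqref{eq:wave}
and $h\in\{h_1,h_2,h_3\}$, then
\begin{equation}\label{eq:higher-H}
 \cH=\cH_0-tb\,p_w^2
 +\sigma f\Bigl(h+tb\,p_w\frac{\pa h}{\pa p_z}\Bigr)
\end{equation}
is the Hamiltonian of a deformation of $\hg_t$.
\end{lemma}

\begin{proof}
Let $Y_0$ and $Y$ be the $\gamma_0$-self-adjoint matrices for which
$Y_0\gamma_0^{-1}$ and $Y\gamma_0^{-1}$ are the Hessians of $-p_w^2$ and
$h$. The forms $p_w^2$ and $h$ are trace free, and $h$ has no term in
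$p_z^2$. Hence
\[
 \tr Y_0=\tr Y=\tr(Y_0Y)=0.
\]
Put $X=tbY_0+\sigma fY$ and $\gamma^{-1}=e^X\gamma_0^{-1}$. A frame is
obtained by applying $e^{X/2}$ to a constant one. In $R_2$ we have
$X^2=\sigma tfb(Y_0Y+YY_0)$ and $X^3=0$. Expanding the exponential shows
that $2\,du\,dv+\gamma$ has Hamiltonian \eqref{eq:higher-H}. The determinant
of $\gamma$ is constant, and
\[
 I_\alpha=e^X\pa_\alpha e^{-X}
 =-tb_\alpha Y_0-\sigma f_\alpha Y
  -\tfrac12\sigma t(bf_\alpha-fb_\alpha)[Y_0,Y].
\]
Thus $\tr(I_\alpha I_\beta)=0$. Each of the three terms satisfies
\eqref{eq:chiral}, because $b$ and $f$ solve \eqref{eq:wave}.
Lemma~\ref{lem:block} applies. Setting $\sigma=0$ gives the assertion about
$\hg_t$.
\end{proof}

\begin{proposition}\label{prop:higher}
If $s\geq3$, then no nonzero scalar operator annihilates $\cF$.
\end{proposition}

\begin{proof}
Let $m$ be a monomial of degree $s-2$ in $p_z,p_w,p_q$, and put
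$\xi=(qp_w+zp_q)m$. The Hamiltonian \eqref{eq:higher-H} is independent of
$z,w,q$. By \eqref{eq:hamilton},
\[
 K\xi=\Bigl(p_w\frac{\pa\cH}{\pa p_q}+p_q\frac{\pa\cH}{\pa p_z}\Bigr)m.
\]
This vanishes modulo $\sigma$. For $h=h_1,h_2,h_3$, the coefficients of
$\sigma$ are
\[
 fp_w^2\,m,\qquad 3fp_qp_w\,m,\qquad f(p_zp_w+p_q^2+tb\,p_w^2)\,m.
\]
They lie in $\cZ$ by Lemma~\ref{lem:limit}(ii). Hence so does
\[
 \Bigl(f(p_zp_w+p_q^2+tb\,p_w^2)\,p_w-(fp_w^2)\,p_z-(fp_qp_w)\,p_q\Bigr)
 p_w^{s-3}=tfb\,p_w^s.
\]
Lemma~\ref{lem:limit}(iii) gives $fb\in\cF$ for any two solutions $f,b$ of
\eqref{eq:wave}.

Equation \eqref{eq:wave} expresses $f_{uv}$ through first derivatives, so it
can be solved degree by degree. For all $i,j\geq0$, there are solutions $f$
and $b$ whose lowest homogeneous terms are $u^i$ and $v^j$. The lowest term
of $fb$ is then $u^iv^j$. Thus the linear space $\cF$ is dense in
$\CC[[u,v]]$ for the $(u,v)$-adic topology. Scalar operators are continuous
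for this topology, and the assertion follows.
\end{proof}

\section{Gauge-invariant operators of spin at most two}

In dimension four, let
\[
 \cC\colon\Gamma(\bS(i,j))\to\Gamma(\bS(i+1,j-1)),\qquad
 \cC^\dagger\colon\Gamma(\bS(i,j))\to\Gamma(\bS(i-1,j+1))
\]
be the two curl components of $\nabla$, as in \cite{ABB14}. Up to a nonzero
constant, the flat Fradkin--Tseytlin operator of type $(k,l)$ is
\begin{equation}\label{eq:FT}
 (\cC^\dagger)^{k+1}\cC^{l+1}\colon
 \Gamma(\bS(k+1,l+1))\longrightarrow\Gamma(\bS(l+1,k+1)).
\end{equation}
A non-null covector identifies $\bS'$ with $\bS$. In matching frames, the
symbols of $\cC$ and $\cC^\dagger$ are nonzero multiples of
$\sum x_i\pa/\pa y_i$ and $\sum y_i\pa/\pa x_i$. Evaluation on
$x_0^{k+1}y_0^{l+1}$ shows that \eqref{eq:FT} has nonzero symbol.

The next lemma is classical for $k=0$ and $k=1$, the Maxwell field and the
conformal gravitino. For $k=2$, the corresponding gauge variations on a
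general background are computed in \cite[Section~3]{KPR20}. We give a direct
argument for all three cases.

\begin{lemma}\label{lem:chiral-existence}
Let $n=4$, $l=0$, and $k\leq2$. There is a natural operator, gauge invariant
for every $\Lambda$, that differs from \eqref{eq:FT} by terms of lower order
containing the curvature.
\end{lemma}

\begin{proof}
Let $N_0=\bS(k,0)$. For $j\geq1$, let $N_j\subset\Sym^jT^*\otimes\bS(k,0)$ be
the kernel of the symbol of $\nabla^{j-1}K$. It is the space of solutions of
$K\xi=0$ on flat space that are homogeneous of degree $j$. The flat
solutions form the $k$-th symmetric power of twistor space
\cite[Chapter~6]{PR86}, and twistor space has parts $\bS(1,0)$ and
$\bS(0,1)$ in degrees $0$ and $1$. Hence $N_j\simeq\bS(k-j,j)$ for $j\leq k$.

Choose equivariant projections onto the $N_j$, and let $\xi^{(j)}$ be the
projection of $\nabla^{(j)}\xi$. By the Ricci identity, $\nabla^j\xi$ is an
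equivariant linear function of $\xi^{(j)}$ and $\nabla^{j-1}K\xi$, plus
curvature terms involving fewer derivatives of $\xi$. The same identity
shows that $\cC K$ has order zero and is linear in the curvature. Give
$\nabla$ weight $1$ and $\Rm$ weight $2$. Induction on the order gives
\begin{equation}\label{eq:reduction}
 (\cC^\dagger)^k\cC K\xi=EK\xi+\sum_{j=0}^kR_j\,\xi^{(j)}.
\end{equation}
Here $E$ is a natural operator of weight $k+1$, each of whose terms contains
the curvature. The coefficient $R_j$ is an equivariant polynomial of weight
$k+2-j$ in the $\nabla^i\Rm$, with values in
$\operatorname{Hom}(\bS(k-j,j),\bS(2,k))$.

We show that every $R_j$ vanishes on an Einstein manifold. There $\Rm$
consists of the Weyl spinors $\Psi\in\bS(4,0)$ and $\Psi'\in\bS(0,4)$ and a
constant. By the Bianchi identity, $\nabla\Rm$ lies in
$\bS(5,1)\oplus\bS(1,5)$.

The coefficient $R_k$ is linear in $\Rm$, and its target is a sum of modules
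$\bS(2,i)$. Hence $R_k=0$. For $k\geq1$, the coefficient $R_{k-1}$ is linear
in $\nabla\Rm$, and its target is a sum of modules $\bS(i,i')$ with
$i,i'\leq3$. Hence $R_{k-1}=0$.

It remains to treat $R_0$ for $k=2$. Its target is
\[
 \bS(0,2)\oplus\bS(2,2)\oplus\bS(4,2).
\]
None of these occurs in the symmetric square of
$\bS(4,0)\oplus\bS(0,4)\oplus\CC$, so the part of $R_0$ quadratic in $\Rm$
vanishes. The only one that occurs in
$\bS(1,1)\otimes(\bS(5,1)\oplus\bS(1,5))$ is $\bS(4,2)$, with multiplicity
one. The corresponding component of $\nabla^2\Rm$ is
$\nabla^F{}_{(A'}\nabla_{B')F}\Psi_{ABCD}$. This is a commutator of covariant
derivatives, and it acts on unprimed indices through the trace-free Ricci
tensor \cite[Section~4.9]{PR84}. It is therefore zero, and $R_0=0$.

By \eqref{eq:reduction}, the operator
$\cC^\dagger\bigl((\cC^\dagger)^k\cC-E\bigr)$ has the required properties.
\end{proof}

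\begin{lemma}\label{lem:tensor-existence}
For $n\geq4$ and symmetric tensors of spin $s\in\{1,2\}$, there is a natural
operator that is gauge invariant for every $\Lambda$ and is nonzero on every
space form. For $n=4$, its flat value is \eqref{eq:FT}.
\end{lemma}

\begin{proof}
For $s=1$, take the Maxwell operator. For $s=2$, take the linearization of
the Bach tensor, restricted to trace-free tensors. The Bach and Cotton
tensors of an Einstein metric vanish. The first variation of the Bach tensor
under a diffeomorphism is its Lie derivative. Its first variation under a
conformal change is linear in the Bach and Cotton tensors
\cite[Chapter~6]{FG12}. The linearization therefore annihilates
$\mathcal L_\xi g$ and every multiple of $g$ by a function, and hence
$K_g\xi$. On transverse trace-free tensors, its symbol is a nonzero multiple
of $g^{-1}(\zeta,\zeta)^2$. For $n=4$, the flat Maxwell and linearized Bach
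operators are nonzero multiples of $\cC^\dagger\cC$ and
$(\cC^\dagger)^2\cC^2$, and we normalize them accordingly.
\end{proof}

\section{Proof of the spin bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s>2$, and let $M$ be a gauge-invariant natural operator. If $n=4$, then
$k+l\geq3$. Lemma~\ref{lem:formal} applies to frames of either orientation,
so we may interchange $\bS$ and $\bS'$ and assume that $k\geq l$. By
Proposition~\ref{prop:four} for $n=4$, and by Proposition~\ref{prop:higher}
for $n\geq5$, no nonzero scalar operator annihilates $\cF$.
Lemma~\ref{lem:symbol} shows that $M$ vanishes on the space form. This
proves (i).

Let $s\leq2$. Symmetric tensors are covered by
Lemma~\ref{lem:tensor-existence}. The remaining fields have $n=4$ and type
$(1,0)$, $(2,0)$, $(0,1)$, or $(0,2)$. Lemma~\ref{lem:chiral-existence} and
its mirror image give gauge-invariant operators for them. These operators
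have the principal symbol of \eqref{eq:FT}, so they are nonzero on every
space form. This proves (ii).
\end{proof}

\end{document}
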